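\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Almost fixed point free Frobenius kernels]{A short proof of the Ercan--G\"{u}lo\u{g}lu theorem\\ on almost fixed point free Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Frobenius group with kernel $F$ and complement $H$ acts coprimely on a finite solvable group $G$, and let $n$ be the Fitting length of $C_G(H)$. Ercan and G\"{u}lo\u{g}lu showed that $|G:F_n(G)|$ is bounded in terms of $|C_G(F)|$, $|F|$ and $n$. We give a short proof which uses only basic character theory and coprime action. It yields an explicit bound depending on $|C_G(F)|$ and $|H|$ alone.
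\end{abstract}

\maketitle

\section{Introduction}

We consider finite groups only. For a solvable group $G$ we write $f(G)$ for the Fitting length and $F_i(G)$ for the terms of the Fitting series, so that $F_0(G)=1$ and $F_1(G)$ is the Fitting subgroup. The fixed points of a group $A$ of automorphisms often control this series. The model result is Thompson's theorem \cite{Th} that a fixed point free automorphism of prime order forces nilpotency. For a solvable group $A$ acting coprimely, Turull \cite{Tur} proved that $f(G)$ exceeds $f(C_G(A))$ by at most twice the composition length of $A$.

Much more is true when $A=FH$ is a Frobenius group with kernel $F$ and complement $H$. If $C_G(F)=1$, then $F_i(C_G(H))=C_G(H)\cap F_i(G)$ for all $i$, and $f(G)=f(C_G(H))$, by a theorem of Khukhro \cite{K1}. Khukhro and Makarenko \cite[Theorem 2.1]{KM} allowed $F$ to have fixed points, and bounded $|G:F_1(G)|$ in terms of $|C_G(F)|$ and $|F|$ when the action is coprime and $C_G(H)$ is nilpotent. Ercan and G\"{u}lo\u{g}lu \cite{EG} then answered a question of Khukhro as follows.

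\medskip
\textit{Given $m$ and $|F|$, there is a function $g$, independent of $H$, such that $|G:F_n(G)|\leq g(n)$ whenever $FH$ acts coprimely on a solvable group $G$ with $|C_G(F)|\leq m$ and $f(C_G(H))=n$.}
\medskip

The proofs in \cite{KM} and \cite{EG} divide the modules $V$ arising in $G$ into two kinds. If $C_V(F)\neq0$, the dimension of $V$ is bounded by a theorem of Hartley and Isaacs \cite[Theorem B]{HI}. If $C_V(F)=0$, one uses the fact that, for an $FH$-invariant group $Q$ of prime power order acting coprimely on $V$, the kernels of $C_Q(H)$ on $C_V(H)$ and on $V$ coincide. This is quoted in \cite[Lemma 2.3]{EG}, and a version of it is proved by a lengthy application of Clifford theory in \cite[Proposition 2.4]{KM}. In \cite{EG} the two cases are combined by an induction on $n$, using chains of sections derived from Turull's towers.

The purpose of this note is to give a proof that needs none of these tools, and which gives a stronger conclusion.

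\begin{mainthm}
Let a Frobenius group $A=FH$ with kernel $F$ and complement $H$ act coprimely on a solvable group $G$. If $|C_G(F)|\leq m$ and $n=f(C_G(H))$, then
\[
|G:F_n(G)|\leq m^{4|H|^3\log_2m}.
\]
\end{mainthm}

Since $|H|<|F|$, the theorem of Ercan and G\"{u}lo\u{g}lu follows, with $g$ the constant function $\lfloor m^{4|F|^3\log_2m}\rfloor$.

The idea of comparing the actions of $C_G(H)$ on $C_V(H)$ and on $V$ is taken from the papers cited above. What we add is Lemma \ref{key}, a quantitative comparison that holds for every $V$. It bounds only the part of $V$ on which the comparison fails, rather than $V$ itself, and this is all that the theorem requires. The lemma follows by averaging character values. These values are estimated by an argument of Glauberman \cite{Gl}, which we reproduce in full.

\section{Preliminaries}

We use the following textbook facts about a group $X$ acting coprimely on a solvable group $Y$; see \cite[Section 8.2]{KS}.

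\begin{itemize}
\item[(C1)] $C_{Y/N}(X)=C_Y(X)N/N$ for every $X$-invariant normal subgroup $N$. Hence $|C_Y(X)|$ is the product of the numbers $|C_V(X)|$ over the factors $V$ of any $X$-invariant normal series.
\item[(C2)] $[Y,X,X]=[Y,X]$. Hence $X$ centralizes $Y$ if it centralizes all factors of such a series.
\item[(C3)] Every $X$-invariant $p'$-subgroup lies in an $X$-invariant Hall $p'$-subgroup, and any two of the latter are conjugate under $C_Y(X)$.
\end{itemize}

Recall also that if $p\nmid|E|$, then the Brauer character $\chi$ of an $\mathbb{F}_pE$-module $V$ is an ordinary character of $E$, and $\dim C_V(S)=[\chi_S,1_S]$ for every $S\leq E$; see \cite[Chapter 15]{Is}.

The first lemma is well known. For bounds of type (b), see \cite{K2}.

\begin{lemma}\label{frob}
Let $FH$ be a Frobenius group with kernel $F$ and complement $H$.
\begin{itemize}
\item[(a)] If $\theta$ is a character of $FH$ and $1\neq h\in H$, then $|\theta(h)|\leq[\theta_F,1_F]$.
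\item[(b)] If $FH$ acts coprimely on a solvable group $G$, then
\[
|G|\leq|C_G(F)|\,|C_G(H)|^{|H|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
An irreducible character $\theta$ of $FH$ either has $F$ in its kernel or is induced from $F$ \cite[Theorem 6.34]{Is}. In the second case $\theta_H$ is a multiple of the regular character. So in both cases
\[
|\theta(h)|\leq[\theta_F,1_F]\quad\text{and}\quad\theta(1)\leq[\theta_F,1_F]+|H|\,[\theta_H,1_H].
\]
These inequalities pass to sums of characters, and the first is (a). The second gives (b) when $G$ is elementary abelian, and the general case follows by (C1).
\end{proof}

The next lemma and its proof are essentially Glauberman's \cite{Gl}; see also \cite[Chapter 13]{Is}.

\begin{lemma}\label{glaub}
Let $E=N\rtimes\langle h\rangle$, where the order of $h$ is coprime to $|N|$, and let $\eta$ be an irreducible character of $E$. Then $|\eta(ch)|\leq|\eta(h)|$ for all $c\in C_N(h)$.
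\end{lemma}

\begin{proof}
Put $L=C_N(h)$. Restricting $\eta$ to $L\times\langle h\rangle$, we can write
\[
\eta(ch)=\sum_{\beta\in\operatorname{Irr}(L)}a_\beta\,\beta(c)\qquad(c\in L),
\]
where each $a_\beta$ is a sum of roots of unity. It suffices to show that at most one $a_\beta$ is nonzero, because $|\beta(c)|\leq\beta(1)$.

Let $\pi$ be the set of primes dividing the order of $h$. Every element of $Lh$ has $\pi$-part $h$. Hence the $|N:L|$ conjugates of $Lh$ under $N$ are pairwise disjoint, and so they partition $Nh$. By the orthogonality relations in $L$ and in $E/N$,
\[
\sum_\beta|a_\beta|^2=\frac1{|L|}\sum_{x\in Lh}|\eta(x)|^2=\frac1{|N|}\sum_{x\in Nh}|\eta(x)|^2=\sum_{\lambda\in\operatorname{Irr}(E/N)}\overline{\lambda(h)}\,[\lambda\eta,\eta].
\]
The last expression is the sum of $\overline{\lambda(h)}$ over the group $\{\lambda:\lambda\eta=\eta\}$, so it equals $0$ or $1$. Automorphisms $\sigma$ of a cyclotomic field commute with complex conjugation, and therefore $\sum_\beta|a_\beta^\sigma|^2\leq1$ for every $\sigma$. If some $a_\beta$ is nonzero, its norm is a nonzero integer, so $|a_\beta^\sigma|\geq1$ for some $\sigma$. All the other coefficients must then vanish.
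\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{key}
Let a Frobenius group $A=FH$ act coprimely on a solvable group $G$, and let $V$ be a finite $\mathbb{F}_pGA$-module, where $p\nmid|A|$. If a normal $p'$-subgroup $K$ of $C_G(H)$ centralizes $C_V(H)$, then
\[
\dim[V,K]\leq2(|H|-1)\dim C_V(F).
\]
\end{lemma}

\begin{proof}
Choose an $A$-invariant Hall $p'$-subgroup $S$ of $G$. By (C3), applied to $H$, some $C_G(H)$-conjugate of $K$ lies in $S$; that is, $K\leq S$. Let $\chi$ be the Brauer character of the $p'$-group $SA$ on $V$, and put $d=\dim C_V(F)$.

Let $c\in K$ and $1\neq h\in H$, and write the restriction of $\chi$ to $SF\rtimes\langle h\rangle$ as a sum of irreducible characters $\eta_j$. Apply Lemma \ref{glaub} with $N=SF$, and then Lemma \ref{frob}(a) to the Frobenius group $F\langle h\rangle$. This gives
\[
|\chi(ch)|\leq\sum_j|\eta_j(h)|\leq\sum_j[(\eta_j)_F,1_F]=d.
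\]
By hypothesis $K\times H$ and $H$ have the same fixed points on $V$, so
\[
\frac1{|K|}\sum_{h\in H}\sum_{c\in K}\chi(ch)=\sum_{h\in H}\chi(h).
\]
Separating the terms with $h=1$, we obtain
\[
\dim V-\dim C_V(K)=\sum_{h\neq1}\Bigl(\frac1{|K|}\sum_{c\in K}\chi(ch)-\chi(h)\Bigr)\leq2(|H|-1)d.
\]
The left side is $\dim[V,K]$, since $K$ is a $p'$-group.
\end{proof}

\section{Proof of Theorem}

Put $C=C_G(H)$. We shall find a normal subgroup $D$ of bounded index in $C$ such that $F_i(D)\leq F_i(G)$ for all $i$. By a \emph{chief factor} we mean a chief factor of $GA$ lying within $G$.

Let $V$ be a chief factor, say an elementary abelian $p$-group. By (C1), the group induced by $C$ on $V$ is $C_{G/C_G(V)}(H)$. Let $K_V$ be the largest normal $p'$-subgroup of this group that centralizes $C_V(H)$, and set $B_V=[V,K_V]$. Then $B_V$ is $C$-invariant, and Lemma \ref{key}, applied to $G/C_G(V)$, gives
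\[
|B_V|\leq|C_V(F)|^{2(|H|-1)}.
\]
Define $D$ to be the normal subgroup of $C$ consisting of the elements that centralize $B_V$ for every chief factor $V$.

Let $V_1,\ldots,V_s$ be the factors of an unrefinable $A$-invariant normal series of $G$. Every chief factor is $GA$-isomorphic to some $V_j$, so $C/D$ acts faithfully on $B=B_{V_1}\times\cdots\times B_{V_s}$. By (C1) we have $|B|\leq m^{2(|H|-1)}$. As $B$ is generated by at most $\log_2|B|$ elements, it follows that
\begin{equation}\label{index}
|C:D|\leq|B|^{\log_2|B|}\leq m^{4(|H|-1)^2\log_2m}.
\end{equation}

Next, let $\bar G$ be the quotient of $G$ by any $A$-invariant normal subgroup, and use bars for images in $\bar G$. We claim that
\begin{equation}\label{fit}
F_1(\bar D)\leq F_1(\bar G).
\end{equation}
It is enough to show that $X=O_q(\bar D)$ lies in $O_q(\bar G)$ for each prime $q$. Passing to $\bar G/O_q(\bar G)$, we may assume that $R=F_1(\bar G)$ is a $q'$-group, and we must show that $X=1$. The subgroups $X$ and $C_R(H)$ are normal in $\bar C=C_{\bar G}(H)$ and have coprime orders, so they commute. Let $V$ be a chief factor lying within $R$. By (C1), $X$ centralizes $C_V(H)$, and hence it acts on $V$ as a subgroup of $K_V$. By (C2) and the definition of $D$,
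\[
[V,X]=[V,X,X]\leq[B_V,X]=1.
\]
This holds for every such $V$, so $X$ centralizes $R$, again by (C2). The Fitting subgroup of a solvable group contains its centralizer. Thus $X\leq R$, whence $X=1$, and \eqref{fit} is proved.

Applying \eqref{fit} to $G/F_i(G)$ for $i=0,1,\ldots$ in turn, we get $F_i(D)\leq F_i(G)$ for all $i$. Since $f(D)\leq f(C)=n$, this gives $D\leq F_n(G)$. So by (C1), in $G/F_n(G)$ the group $H$ has at most $|C:D|$ fixed points and $F$ has at most $m$. Lemma \ref{frob}(b) and \eqref{index} now yield
\[
|G:F_n(G)|\leq m\,|C:D|^{|H|}\leq m^{4|H|^3\log_2m},
\]
as required. \qed

\begin{remark}
Since $F_i(C)\cap D=F_i(D)\leq F_i(G)$, the bound \eqref{index} also applies to the index of $C\cap F_i(G)$ in $F_i(C)$, for every $i$. For $m=1$ this recovers the coprime case of Khukhro's theorem \cite{K1}.
\end{remark}

\begin{remark}
One further citation makes the bound polynomial in $m$. By the theorem of P\'alfy \cite{Pa} and Wolf \cite{Wo}, a solvable group acting faithfully and irreducibly on a finite vector space $W$ has order at most $|W|^{9/4}$. Redefine $D$ as the centralizer in $C$ of all $C$-composition factors of the groups $B_V$. Then $|C:D|\leq|B|^{9/4}$. In the proof of \eqref{fit} we still have $[B_V,X]=1$, by (C2). Hence $|G:F_n(G)|\leq m^{5|H|^2}$.
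\end{remark}

\end{document}
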